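\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[An elementary construction of free summands]{An elementary construction of free summands of stably free modules}
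\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative $\Q$-algebra and $P$ a module with $P\oplus R\cong R^{24m}$. Gant and Williams used motivic homotopy theory to show that $P$ has a free summand of rank $2$, and one of rank $3$ if $R$ contains a suitable field. We give a short algebraic proof that produces the summand of rank $3$ over every $\Q$-algebra. Its main ingredient is the matrix equation $AX=XB$ in sizes $3$ and $5$. The only result quoted beyond basic algebra is Lindel's theorem on projective modules over polynomial rings. The same conclusion follows for vector bundles on $\Q$-schemes.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring. The $R$-modules $P$ that satisfy
\[ P\oplus R\cong R^n \]
are called \emph{stably free of type $(n,n-1)$}. They are the kernels of unimodular rows of length $n$. Raynaud \cite[Th\'eor\`eme 6.5]{Raynaud} proved that, in characteristic $0$, the universal such module can have a free summand of rank $r-1$ only if $n$ is a multiple of the James number $b_r$. These numbers govern the corresponding problem for complex Stiefel manifolds \cite{James, AtiyahTodd, AdamsWalker}, and they begin
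\[ b_2=2,\qquad b_3=b_4=24,\qquad b_5=2880. \]
The main theorem of \cite{GW} is a converse for $r=3$ and $r=4$.

\begin{theorem*}[Gant--Williams]
Suppose $R\supseteq\Q$ and $P\oplus R\cong R^{24m}$. Then $P$ has a free summand of rank $2$. It has one of rank $3$ if $R$ contains a quadratically closed field, or a subfield of $\R$ with exactly one quadratic extension up to isomorphism.
\end{theorem*}

Their proof uses the computations of the first and second motivic stable stems, the motivic Freudenthal suspension theorem, affine representability, and real and complex realization, together with the solution of the topological problem. The sequel \cite{GW2} treats every $r$ when $R\supseteq\overline{\Q}$, again by motivic methods. We know of no other proofs.

We prove the following by constructing matrices. The version for schemes is Theorem~\ref{th:main}.

\begin{theorem*}
Suppose $R\supseteq\Q$ and $P\oplus R\cong R^{24m}$, where $m\ge1$. Then $P$ has a free summand of rank $3$.
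\end{theorem*}

This contains both parts of the theorem of Gant and Williams, and removes the extra hypothesis from the second. None of the motivic or topological results above is used. Of the inputs to \cite{GW} we keep only Lindel's theorem, which enters through Lemma~\ref{lem:homotopy}.

\subsection*{Method}

Call a positive integer $d$ an \emph{exponent for $n$} if, for each unimodular row $(x_1,\dots,x_n)$ over a $\Q$-algebra, the kernel of $(x_1^d,x_2,\dots,x_n)$ has a free summand of rank $3$. We establish three facts.
\begin{enumerate}
\item If $d$ is an exponent for $m$ and $e$ is one for $n$, then $de$ is one for $m+n$ (Proposition~\ref{pr:join}).
\item The exponents for a given $n\ge5$ are closed under greatest common divisors (Proposition~\ref{pr:gcd}).
\item Each $d\ge3$ is an exponent for $d^2-1$ (Proposition~\ref{pr:exponent}).
\end{enumerate}
Since $24=5^2-1=3\cdot(3^2-1)$, both $5$ and $27$ are exponents for $24$. So $1$ is an exponent for $24$, and hence for $24m$.

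The first two facts are proved by gluing over two open sets. The third rests on an observation in linear algebra: two $d\times d$ matrices of equal trace that are intertwined by a matrix of rank at least $d-1$ have the same eigenvalues. This leads to a right-invertible $4\times d^2$ matrix, which accounts for two of the three free summands. The identity $X\adj X=(\det X)I$ gives a relation among its columns, and Lemma~\ref{lem:relation} turns that relation into the last summand.

Several of the ideas are borrowed. Raising an entry of a row to a power in order to complete it goes back to Swan--Towber \cite{SwanTowber} and Suslin \cite{Suslin}, and moving the power to another entry is a familiar device \cite{Suslin, Vaserstein}. Fact (1) is an algebraic form of James's intrinsic join \cite{JamesJoin}. Fact (2) uses the classical clutching of the unitary bundle over a sphere by reflections, with a patching argument in the spirit of Quillen \cite{Quillen}. The maps $\Phi$ and $f$ of Section~\ref{sec:existence} come from two differentials of the Gulliksen--Neg\aa rd complex \cite{GN}. The plan of reaching $24$ through $d$-th powers and the numbers $d^2-1$ is suggested by Adams's work on the $J$-homomorphism \cite{Adams}.

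\section{Conventions and notation}

From now on, all rings and fields are commutative $\Q$-algebras, and \emph{smooth} means smooth over $\Q$. A \emph{point} of a ring is a homomorphism from it to a field.

\subsection{Frames}

An \emph{$r$-frame} over $R$ is an $r\times n$ matrix $M$ that has a right inverse. Equivalently, the rows of $M$ are linearly independent at every point of $R$. A $1$-frame is a unimodular row. We write $K(M)$ for the kernel of $M\colon R^n\to R^r$, which is a direct summand of $R^n$.

\begin{lemma}\label{lem:frames}
Let $M$ be an $r$-frame and $v$ a unimodular row.
\begin{enumerate}
\item If $M'$ consists of the first $r'$ rows of $M$, then $K(M')\cong K(M)\oplus R^{r-r'}$.
\item If $a$ is any column, then $K([M\mid a])\cong K(M)\oplus R$.
\item The row $v$ is the first row of a $4$-frame if and only if $K(v)$ has a free summand of rank $3$.
\end{enumerate}
\end{lemma}
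\begin{proof}
The remaining rows of $M$ map $K(M')$ onto $R^{r-r'}$ with kernel $K(M)$, which gives (1). For (2), clear $a$ by column operations. One direction of (3) follows from (1). For the other, extend a surjection $K(v)\to R^3$ to $R^n$ and write its matrix below $v$.
\end{proof}

\begin{notation}
Let
\[ R_n=\Q[x_1,\dots,x_n,y_1,\dots,y_n]/(x_1y_1+\dots+x_ny_n-1). \]
This is a smooth domain, and every unimodular row of length $n$ is a specialization of $x=(x_1,\dots,x_n)$. Put $x^{(d)}=(x_1^d,x_2,\dots,x_n)$. For $n\ge4$, let $D_n$ be the set of integers $d\ge1$ such that $x^{(d)}$ is the first row of a $4$-frame over $R_n$. By Lemma~\ref{lem:frames}(3), this is the set of exponents for $n$.
\end{notation}

\subsection{Naive homotopy}

Frames $M_0$ and $M_1$ over $R$ are \emph{homotopic}, written $M_0\simeq M_1$, if there is a frame $H(T)$ over $R[T]$ with $H(0)=M_0$ and $H(1)=M_1$. We use the following case of the theorem of \cite{Lindel}.

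\begin{theorem*}[Lindel]
If $R$ is smooth, then every finitely generated projective $R[T]$-module is extended from $R$.
\end{theorem*}

\begin{lemma}\label{lem:homotopy}
Over a smooth ring, homotopic frames have isomorphic kernels, and homotopy is an equivalence relation.
\end{lemma}
\begin{proof}
Let $H$ be a frame over $R[T]$. By Lindel's theorem, the split surjections $H,H(0)\colon R[T]^n\to R[T]^r$ have isomorphic kernels. Hence $H(T)=H(0)G(T)$ for some $G\in\GL_n(R[T])$. Setting $T=1$ proves the first assertion. Reflexivity and symmetry are clear. If $H'$ is a homotopy with $H'(0)=H(1)$, then $H'(T)G(1)^{-1}G(T)$ is a homotopy from $H(0)$ to $H'(1)$.
\end{proof}

\section{Exponents}

\subsection{Products}

\begin{proposition}\label{pr:join}
If $d\in D_m$ and $e\in D_n$, then $de\in D_{m+n}$.
\end{proposition}
\begin{proof}
Write the coordinates of $R=R_{m+n}$ as $(x,x')$ and $(y,y')$, in blocks of lengths $m$ and $n$. Put $q=x\cdot y$ and $q'=x'\cdot y'$, so that $q+q'=1$. Over $R[1/q]$ the row $x$ is unimodular, so $x^{(d)}$ is the first row of a $4$-frame $M$. After multiplying the other rows by a power of $q$, we may assume that $M$ has entries in $R$. In the same way, choose a matrix $M'$ over $R$ with first row $(x')^{(e)}$ that is a $4$-frame over $R[1/q']$. At each point of $R$, one of $q,q'$ is nonzero. Therefore $[M\mid M']$ is a $4$-frame.

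It remains to move the exponent $e$. Choose $G\in\GL_2(\Q[T])$ with $G(0)=I$ and $G(1)=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, which is possible because the latter is a product of elementary matrices. Put $(u,v)=(x_1^d,x'_1)G(T)$. The row
\[ (u,x_2,\dots,x_m,v^e,x'_2,\dots,x'_n) \]
is unimodular over $R[T]$. At $T=0$ it is the first row of $[M\mid M']$. At $T=1$ it is $(x,x')^{(de)}$, up to a signed permutation of the entries. Now apply Lemmas~\ref{lem:homotopy} and~\ref{lem:frames}(3).
\end{proof}

\subsection{Greatest common divisors}

Fix $n\ge5$. In this subsection we write
\[ R=R_n,\quad s=x_1,\quad \xi=(x_2,\dots,x_n),\quad \eta=(y_2,\dots,y_n)^{\mathsf T},\quad q=\xi\eta=1-sy_1. \]
The matrix $q^{-1}\eta\xi$ is idempotent. So the matrix
\[ g=I_{n-1}+(s-1)q^{-1}\eta\xi, \]
which is defined over $R[1/q]$, is invertible over $R[1/sq]$. It satisfies $\xi g=s\xi$. Let $E$ be the $3\times(n-1)$ matrix $[I_3\mid0]$, and consider the smooth ring
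\[ L=R[1/s]/(y_1)=\Q[s^{\pm1},\xi,\eta]/(\xi\eta-1). \]

\begin{lemma}\label{lem:clutch}
A positive integer $d$ lies in $D_n$ if and only if $Eg^d\simeq E$ over $L$.
\end{lemma}
\begin{proof}
The module $K=K(x^{(d)})$ is projective of rank $n-1$. The columns of the $n\times(n-1)$ matrices
\[ \alpha=\begin{bmatrix}-s^{-d}\xi\\ I_{n-1}\end{bmatrix}
\qquad\text{and}\qquad
\beta=\begin{bmatrix}-\xi\\ g^d\end{bmatrix} \]
form bases of $K[1/s]$ and $K[1/q]$ respectively, because they are annihilated by $x^{(d)}$ and are independent at each point. (For $\beta$, note that $\xi v=0$ implies $g^dv=v$.) Over $R[1/sq]$ we have $\beta=\alpha g^d$.

Suppose $d\in D_n$, and let $N$ consist of the last three rows of a $4$-frame with first row $x^{(d)}$. Then $N$ maps $K$ onto $R^3$, so $N\alpha$ and $N\beta$ are frames. The first is defined over $R[1/s]=\Q[s^{\pm1},\xi,\eta]$. Scaling $\xi$ and $\eta$ to zero gives a homotopy from it to a frame over $\Q[s^{\pm1}]$. This ring is Euclidean and $n-1>3$, so that frame is $E$ times a product of elementary matrices. Hence $N\alpha\simeq E$.

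Now set $y_1=0$, so that $N\beta$ becomes a frame over $R/(y_1)=R_{n-1}[s]$. Substituting $1+T(s-1)$ for $s$ shows that it is homotopic to its value at $s=1$. There $\beta=\alpha$, so this value is homotopic to $E$. Over $L$ we conclude that
\[ Eg^d\simeq N\alpha g^d=N\beta\simeq E. \]

Conversely, suppose $Eg^d\simeq E$ over $L$. Substituting $\eta/q$ for $\eta$ defines a homomorphism $L\to R[1/sq]$ that takes $g$ to $g$. We obtain a frame $H(T)$ over $R[1/sq][T]$ with $H(0)=Eg^d$ and $H(1)=E$. Put $\Lambda=\Hom_R(K,R^3)$, and use the basis $\beta$ to regard $H$ as a polynomial with coefficients in $\Lambda[1/sq]$. Then $H(0)$ has matrix $E$ in the basis $\alpha$, so it comes from a surjection over $R[1/s]$. Likewise $H(1)$ comes from a surjection over $R[1/q]$.

For any $k$ we may choose $\tau\in q^kR$ with $1-\tau\in s^kR$. Expand $H$ in powers of $T$, and again in powers of $T-1$. If $k$ is large, we find that
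\[ H(\tau)\in H(0)+q\Lambda[1/s]\qquad\text{and}\qquad H(\tau)\in H(1)+s\Lambda[1/q]. \]
So $H(\tau)$ lies in $\Lambda[1/s]\cap\Lambda[1/q]=\Lambda$. It agrees with $H(0)$ at points where $q=0$ and with $H(1)$ at points where $s=0$. At any other point it is a value of the frame $H$. Thus $H(\tau)\colon K\to R^3$ is surjective, and $d\in D_n$.
\end{proof}

\begin{proposition}\label{pr:gcd}
If $n\ge5$ and $d,e\in D_n$, then $\gcd(d,e)\in D_n$.
\end{proposition}
\begin{proof}
Right multiplication by the powers of $g$ is an action of $\Z$ on the homotopy classes of $3\times(n-1)$ frames over $L$. By Lemma~\ref{lem:clutch}, $D_n$ is the set of positive elements in the stabilizer of the class of $E$, and this stabilizer is a subgroup of $\Z$.
\end{proof}

\section{Frames with a relation}

\begin{lemma}\label{lem:relation}
Let $[A\mid a]$ be an $r$-frame over $R$, where $A$ has $n$ columns and $a$ is a single column. Let $t=(t_1,\dots,t_r)$ be a row of variables and $f(t)$ a column of $n$ polynomials over $\Q$ that have no common zero $t\ne0$ in any field. Suppose that
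\[ tAf(t)=0\quad\text{in }R[t]. \]
Then $K([A\mid a])$ has a free summand of rank $1$.
\end{lemma}
\begin{proof}
Write $K=K([A\mid a])\subseteq R^n\oplus R$, and let $J\subseteq R$ be the ideal formed by the last coordinates of elements of $K$. Choose a matrix $C$ and a row $p$ with $AC+ap=I_r$. The columns of
\[ I_{n+1}-\begin{bmatrix}C\\p\end{bmatrix}[A\mid a]=\begin{bmatrix}I_n-CA&-Ca\\-pA&1-pa\end{bmatrix} \]
lie in $K$. Hence $pA\equiv0$ and $pa\equiv1$ modulo $J$. Put $\phi=(I_n-CA)f(p)$. Since $pAf(p)=0$, the matrix above sends $(f(p),0)$ to $(\phi,0)$, so $(\phi,0)\in K$.

Differentiating the relation with respect to $t_i$ at $t=p$ gives
\[ \bigl(Af(p)\bigr)_i=-pA\,\frac{\partial f}{\partial t_i}(p)\in J. \]
Therefore $\phi\equiv f(p)$ modulo $J$. At each point of $R/J$ we have $pa=1$, so $p\neq0$ and $\phi\ne0$. It follows that $J$ and the entries of $\phi$ generate the unit ideal. That is, $v\phi+j=1$ for some row $v$ and some $(\psi,j)\in K$. Put $c=1-v\psi$. The linear form $(v,c)$ sends $(\psi+c\phi,j)\in K$ to
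\[ v\psi+c(v\phi+j)=1, \]
so it maps $K$ onto $R$.
\end{proof}

\section{The existence of exponents}\label{sec:existence}

Throughout this section, $d\ge3$ and $n=d^2-1$. We write $E_{ij}$ for the $d\times d$ matrix units, $\adj$ for the adjugate, and $\fsl_d$ for the $n$-dimensional space of rational $d\times d$ matrices of trace $0$.

\subsection{A space of matrices}

For $t=(t_1,\dots,t_4)$, put $X(t)=\sum t_iX_i$, where
\[ X_1=\diag(1,2,\dots,d),\quad X_2=X_1^2+E_{1d},\quad X_3=\sum_{i<d}E_{i,i+1},\quad X_4=\sum_{i<d}E_{i+1,i}. \]

\begin{lemma}\label{lem:X}
Let $F$ be a field and $t\in F^4$ a nonzero vector.
\begin{enumerate}
\item The rank of $X(t)$ is at least $d-1$.
\item If $z\in F^4$ and $X(z)$ commutes with $X(t)$, then $z\in Ft$.
\item Neither $X(t)$ nor $\adj X(t)$ is a scalar matrix.
\end{enumerate}
Moreover, every rational binary form of degree $d-1$ equals $\tr\bigl(U\adj X(t_1,t_2,0,0)\bigr)$ for some $U\in\fsl_d$.
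\end{lemma}
\begin{proof}
The diagonal entries $\ell_i=it_1+i^2t_2$ of $X(t)$ are pairwise nonproportional linear forms.

(1) If $t_4\ne0$, deleting the first row and last column leaves a triangular matrix with $t_4$ along the diagonal. If $t_4=0$ and $(t_1,t_2)\ne0$, then $X(t)$ is triangular with at most one zero on the diagonal. Otherwise $X(t)=t_3X_3$.

(2) We have $[X(z),X(t)]=\sum_{i<j}(z_it_j-z_jt_i)[X_i,X_j]$, so it suffices to show that the six commutators are linearly independent. Group them by their lowest nonzero diagonal. For $[X_1,X_4]$ and $[X_2,X_4]$ this is the subdiagonal, where they have the independent vectors of entries $(1,1,\dots)$ and $(3,5,\dots)$. Next comes $[X_3,X_4]=E_{11}-E_{dd}$. The matrices $[X_3,X_1]$ and $[X_3,X_2]$ are superdiagonal, again with entries $(1,1,\dots)$ and $(3,5,\dots)$. Finally, $[X_1,X_2]=(1-d)E_{1d}$ lies above the superdiagonal.

(3) By (2), $X(t)$ is not scalar. By (1), its adjugate either has rank $1$ or is a nonzero multiple of $X(t)^{-1}$.

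For the last assertion, the diagonal entries of $\adj X(t_1,t_2,0,0)$ are the products $h_i=\prod_{j\ne i}\ell_j$. By Lagrange interpolation, these are a basis for the binary forms of degree $d-1$. The $(1,d)$ entry is
\[ -t_2\ell_2\cdots\ell_{d-1}=\frac{dh_d-h_1}{d^2-d}. \]
Pairing with $\fsl_d$ therefore produces $dh_d-h_1$ and all the differences $h_i-h_j$, and hence every $h_i$.
\end{proof}

\subsection{The intertwining equation}

\begin{proposition}\label{pr:matrix}
Let $z=(z_1,\dots,z_4)$, $\xi=(\xi_5,\dots,\xi_n)$ and $\eta=(\eta_5,\dots,\eta_n)$ be variables. Over $\Q$, there are a $4\times n$ matrix $\sh A(z,\xi,\eta)$ of linear forms and a column $f(t)$ of $n$ forms of degree $d-1$ in $t_1,\dots,t_4$ with the following properties.
\begin{enumerate}
\item The identity $t\sh Af(t)=0$ holds. Over any field, $t\ne0$ implies $f(t)\ne0$.
\item Over any field, if $t\ne0$ and $t\sh A(z,\xi,\eta)=0$, then $\xi\cdot\eta=0$. If in addition $\xi=\eta=0$, then $z$ is a multiple of $t$.
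\item The first row of $\sh A$ is $(0,z_2,z_3,z_4,\xi)$, and $f(1,0,0,0)=(1,0,\dots,0)^{\mathsf T}$.
\item The entries of $f(t_1,t_2,0,0)$ span the binary forms of degree $d-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $W$ be the space of pairs $w=(S,B)$, where $B\in\Mat_d(\Q)/\Q I$ and $S\in\Mat_d(\Q)$ satisfies
\[ \tr S=\tr(SX_1)=\dots=\tr(SX_4)=0. \]
The matrices $I,X_1,\dots,X_4$ are independent by Lemma~\ref{lem:X}(3), so $\dim W=2n-4$. The radical $W_0$ of the quadratic form $Q(w)=\tr(SB)$ has as a basis the four vectors $w_i=(0,X_i)$. Define
\[ \Phi_w(t)=(B+S)X(t)-X(t)(B-S),\qquad f_t(U)=\tr\bigl(U\adj X(t)\bigr). \]
The trace of $\Phi_w(t)$ is $2\tr(SX(t))=0$. We shall take $\sh A$ and $f(t)$ to be the matrices of $\Phi_w\colon\Q^4\to\fsl_d$ and $f_t\colon\fsl_d\to\Q$ in suitable bases. For any choice of bases, (1) and (4) follow from Lemma~\ref{lem:X} and the calculation
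\[ f_t(\Phi_w(t))=\det X(t)\,\bigl(\tr(B+S)-\tr(B-S)\bigr)=0. \]

We claim that, after extending scalars to any field $F$,
\begin{equation}\label{eq:isotropic}
t\ne0\ \text{ and }\ \Phi_w(t)=0\quad\Longrightarrow\quad Q(w)=0.
\end{equation}
Indeed, $X=X(t)$ then intertwines $B-S$ and $B+S$. The operator induced by $B-S$ on $F^d/\ker X$ is therefore conjugate to the restriction of $B+S$ to $\im X$. By Lemma~\ref{lem:X}(1), the two matrices have at least $d-1$ eigenvalues in common, counted with multiplicity. Their traces agree, so they share all $d$ eigenvalues. Hence
\[ 4\tr(SB)=\tr\bigl((B+S)^2\bigr)-\tr\bigl((B-S)^2\bigr)=0. \]

It remains to choose the bases. Let $e=(1,0,0,0)$. The linear map $\rho(w)=\Phi_w(e)$ takes $W$ into the hyperplane $\ker f_e\subset\fsl_d$, so $\dim\ker\rho\ge n-3$. On $W_0$ we have
\begin{equation}\label{eq:commutator}
\Phi_{(0,X(z))}(t)=[X(z),X(t)],
\end{equation}
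so $\ker\rho\cap W_0=\Q w_1$ by Lemma~\ref{lem:X}(2). The image of $\ker\rho$ in $W/W_0$ thus has dimension at least $n-4$, and it is totally isotropic by \eqref{eq:isotropic}. Since $W/W_0$ is nondegenerate of dimension $2(n-4)$, that dimension is exactly $n-4$. We can therefore extend $w_1,\dots,w_4$ to a basis $w_1,\dots,w_n,w'_5,\dots,w'_n$ of $W$ such that $w_1,w'_5,\dots,w'_n$ span $\ker\rho$, and such that
\[ w=\sum_{i\le4}z_iw_i+\sum_{i\ge5}(\xi_iw_i+\eta_iw'_i)\quad\text{satisfies}\quad Q(w)=\xi\cdot\eta. \]
Then $\rho(w_2),\dots,\rho(w_n)$ is a basis of $\ker f_e$. Choose $U\in\fsl_d$ with $f_e(U)=1$, and give $\fsl_d$ the basis $U,\rho(w_2),\dots,\rho(w_n)$. Let $t\sh A(z,\xi,\eta)$ be the row of coordinates of $\Phi_w(t)$, and let $f(t)$ be the column of values of $f_t$ on this basis. Now (3) holds by construction, and (2) follows from \eqref{eq:isotropic}, \eqref{eq:commutator} and Lemma~\ref{lem:X}(2).
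\end{proof}

\subsection{The frame}

\begin{proposition}\label{pr:exponent}
If $d\ge3$, then $d\in D_{d^2-1}$.
\end{proposition}
\begin{proof}
Over $R=R_n$, put
\[ z=(y_1,x_2,x_3,x_4),\quad a=(x_1,y_2,y_3,y_4)^{\mathsf T},\quad \xi=(x_5,\dots,x_n),\quad \eta=(y_5,\dots,y_n) \]
and $q=\xi\cdot\eta$, so that $za+q=1$. Let $A=\sh A(z,q\xi,q\eta)$. Below, (1)--(4) refer to Proposition~\ref{pr:matrix}.

The matrix $[A\mid a]$ is a $4$-frame. For suppose that, at some point, $tA=0$ and $ta=0$ with $t\ne0$. By (2) we have $q^3=0$, so $q=0$. By (2) again, $z$ is a multiple of $t$. Then $za=0$, which contradicts $za+q=1$.

By (1) and Lemma~\ref{lem:relation}, $K([A\mid a])$ has a free summand of rank $1$. Let $[A'\mid a']$ consist of the first two rows of $[A\mid a]$. By Lemma~\ref{lem:frames}, $K([A'\mid a'])$ has a free summand of rank $3$. We finish by showing that this module is isomorphic to $K(x^{(d)})$.

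Write $t'=(t_1,t_2)$. By (4), there is a row $u$ over $R$ such that
\[ uf(t',0,0)=(t'a')^{d-1}. \]
Taking $t'=(1,0)$ shows that $u_1=x_1^{d-1}$. The matrix $M=A'+a'u$ satisfies $t'Mf(t',0,0)=(t'a')^d$ by (1). So at any point, $t'M=0$ implies $t'a'=0$, then $t'A'=0$, and then $t'=0$. Thus $M$ is a $2$-frame. By (3), its first row is
\[ b=(0,x_2,x_3,x_4,q\xi)+x_1u. \]
Column operations and Lemma~\ref{lem:frames} give
\[ K([A'\mid a'])\cong K([M\mid a'])\cong K(M)\oplus R\cong K(b). \]

Finally, consider the row $(1-T)x^{(d)}+Tb$, whose first entry is $x_1^d$. If it vanishes at a point of $R[T]$, we find in turn that $x_1=0$, that $x_2=x_3=x_4=0$, that $q=1$, and that $\xi=0$. The last two conclusions are incompatible, so the row is unimodular. Hence $K(b)\cong K(x^{(d)})$ by Lemma~\ref{lem:homotopy}.
\end{proof}

\section{The main result}

\begin{theorem}\label{th:main}
Let $Y$ be a $\Q$-scheme, $m$ a positive integer, and $\sh P$ a sheaf of $\sh O_Y$-modules such that $\sh P\oplus\sh O_Y\cong\sh O_Y^{24m}$. Then
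\[ \sh P\cong\sh Q\oplus\sh O_Y^3 \]
for some sheaf of $\sh O_Y$-modules $\sh Q$.
\end{theorem}
\begin{proof}
Proposition~\ref{pr:exponent} gives $3\in D_8$ and $5\in D_{24}$. Two applications of Proposition~\ref{pr:join} give $27\in D_{24}$, so $1\in D_{24}$ by Proposition~\ref{pr:gcd}. By Proposition~\ref{pr:join} again, $1\in D_{24m}$.

The sheaf $\sh P$ is the kernel of a split surjection $\sh O_Y^{24m}\to\sh O_Y$, which is given by a unimodular row over the $\Q$-algebra $\Gamma(Y,\sh O_Y)$. Since $1\in D_{24m}$, this is the first row of a $4$-frame. The other three rows define a map $\sh P\to\sh O_Y^3$, and the last three columns of a right inverse of the frame define a section of that map. Take $\sh Q$ to be its kernel.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F.~Adams, \emph{On the groups $J(X)$. I}, Topology \textbf{2} (1963), 181--195; \emph{II}, Topology \textbf{3} (1965), 137--171.

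\bibitem{AdamsWalker} J.~F.~Adams and G.~Walker, \emph{On complex Stiefel manifolds}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 81--103.

\bibitem{AtiyahTodd} M.~F.~Atiyah and J.~A.~Todd, \emph{On complex Stiefel manifolds}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 342--353.

\bibitem{GW} W.~S.~Gant and B.~Williams, \emph{Free summands of stably free modules}, arXiv:2409.15445 (2024).

\bibitem{GW2} W.~S.~Gant and B.~Williams, \emph{Motivic homotopy groups of spheres and free summands of stably free modules}, arXiv:2510.10033 (2025).

\bibitem{GN} T.~H.~Gulliksen and O.~G.~Neg\aa rd, \emph{Un complexe r\'esolvant pour certains id\'eaux d\'eterminantiels}, C. R. Acad. Sci. Paris S\'er. A \textbf{274} (1972), 16--18.

\bibitem{JamesJoin} I.~M.~James, \emph{The intrinsic join: a study of the homotopy groups of Stiefel manifolds}, Proc. London Math. Soc. (3) \textbf{8} (1958), 507--535.

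\bibitem{James} I.~M.~James, \emph{Cross-sections of Stiefel manifolds}, Proc. London Math. Soc. (3) \textbf{8} (1958), 536--547.

\bibitem{Lindel} H.~Lindel, \emph{On the Bass--Quillen conjecture concerning projective modules over polynomial rings}, Invent. Math. \textbf{65} (1981), 319--323.

\bibitem{Quillen} D.~Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. \textbf{36} (1976), 167--171.

\bibitem{Raynaud} M.~Raynaud, \emph{Modules projectifs universels}, Invent. Math. \textbf{6} (1968), 1--26.

\bibitem{Suslin} A.~A.~Suslin, \emph{On stably free modules}, Mat. Sb. \textbf{102(144)} (1977), 537--550.

\bibitem{SwanTowber} R.~G.~Swan and J.~Towber, \emph{A class of projective modules which are nearly free}, J. Algebra \textbf{36} (1975), 427--434.

\bibitem{Vaserstein} L.~N.~Vaserstein, \emph{Operations on orbits of unimodular vectors}, J. Algebra \textbf{100} (1986), 456--461.

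\end{thebibliography}
\end{document}
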